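\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{result}{Result}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\euler}{\mathsf{e}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{A Short Proof of the 0.382 Guarantee for Stochastic Matching\\ with Arbitrary Patience}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In stochastic matching, an algorithm builds a matching by probing edges that exist with known probabilities, and each vertex tolerates only a limited number of probes. Brubach, Grammel, Ma, MacRury and Srinivasan give a $0.382$-approximate random-order algorithm for general graphs in which every vertex has patience at least $2$. Their analysis combines an exchange argument with numerical minimization over about a thousand pairs of patience values. We give a short, self-contained proof of this guarantee, with exactly the same constant and no numerical minimization. We keep their algorithmic template and change its attenuation function. The proof also covers vertices of patience $1$, so the assumption on the patiences can be dropped.
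\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of offline stochastic matching is a weighted graph in which each edge $e$ is \emph{active} with a known probability $p_e$, independently of the others. The only way to learn whether an edge is active is to \emph{probe} it. Probing requires both endpoints to be unmatched, and a probed edge that is active must join the matching. The aim is a matching of large expected weight. The model goes back to Chen et al.~\cite{chen}, who were motivated by kidney exchange and online dating. Two of its features matter here.

\medskip\noindent\textbf{Patience constraints.}
Each vertex $v$ has a \emph{patience} $t_v\in\{1,2,\dots\}\cup\{\infty\}$, which limits the number of probes on edges at $v$.

\medskip\noindent\textbf{Probing orders allowed.}
A general algorithm chooses its probes adaptively. A \emph{random-order} algorithm sees the edges once, in uniformly random order, and probes or discards each edge on the spot. We compare a random-order algorithm with the best general algorithm.

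\subsection{Summary of Results}\label{sec:results}

The usual linear program assigns each edge a target probing probability $y_e$. An algorithm that probes every edge with probability at least $c\,y_e$ is $c$-approximate. We achieve this with $c$ equal to
\[
\beta^*:=\int_0^1\euler^{-4x}(1+x)^2\,dx=\frac{13-41\euler^{-4}}{32}\approx0.38278.
\]

\begin{result}\label{res:main}
A $\beta^*\approx\mathbf{0.382}$-approximate random-order probing algorithm for general graphs with arbitrary patiences.
\end{result}

For patiences at least $2$, this is the main result of Brubach et al.~\cite{bgmms}, which followed the ratios $0.25$ of Bansal et al.~\cite{bansal}, $0.269$ of Adamczyk et al.~\cite{agm} and $0.31$ of Baveja et al.~\cite{baveja}. We obtain it in the same form: with the same constant, for every edge, and for every feasible LP solution. The one difference is the attenuation function. Theorem~1 of~\cite{bgmms} is stated for particular functions of $p_ey_e$. We use a different function, which depends on the arrival time, and we make no claim about theirs. With their functions the guarantee drops to $1/3$ or less once patience $1$ is allowed \cite[Remark~1]{bgmms}.

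Pollner et al.~\cite{prsw} refine the $0.382$ analysis to reach $0.395$, a ratio we do not match. Derakhshan et al.~\cite{dgm} point out that this bound also needs patience at least $2$. They also identify a step missing from the original analyses, which the revised version of~\cite{bgmms} addresses with their exchange argument. Their own algorithm is $0.58$-approximate on bipartite graphs and uses a different LP. For general graphs with unrestricted patiences, the best earlier ratio we know of is $0.31$.

\subsection{Description of Techniques}\label{sec:techniques}

The template is due to~\cite{baveja,bgmms}. Edges arrive at random times in $[0,1]$, and an available edge $e$ is probed with probability $y_e$ times an \emph{attenuation factor}. The analysis in~\cite{bgmms} first transforms the graph around $e$ into a worst case. It then treats patience $2$ by an exchange argument, patiences $3$ to $47$ by numerical minimization, and larger patiences by a Chernoff bound. Two ideas replace these steps.

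\medskip\noindent\textbf{Letting each endpoint attenuate.}
A vertex of patience $t$ has a total probing budget of $t$. We set aside one unit of it for probes that we regard as ending the vertex's participation. These are all the successful probes and, if necessary, some unsuccessful ones. An edge that takes a share $\sigma$ of this unit is attenuated by $\euler^{-x\sigma}$ at time $x$, once for each endpoint. At most $t-1$ units remain, which is exactly the range in which the Poisson distribution is the worst case. The result is a single bound that holds for all times and all patiences.

The factor $\euler^{-xp_ey_e}$ comes from Ehsani et al.~\cite{ehsani} and Lee and Singla~\cite{ls}. Pollner et al.~\cite{prsw} apply it to matchings, and note that it gives $0.382$ by an analysis similar to that of~\cite{bgmms}. Turning failures into successes is also the purpose of the exchange argument in~\cite{dgm,bgmms}. We build this step into the algorithm, so the instance never has to be modified.

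\medskip\noindent\textbf{Comparing all patiences at once.}
It remains to show that patience $2$ is the worst of the Poisson cases. Against the weight $(2-x)\euler^{-x}$, all the relevant integrals have a one-term closed form, and they are monotone in the patience. A standard sign-change argument, also used in~\cite{mmg,bgmms}, transfers the comparison to the weight we need.

\subsection{Roadmap}
Section~\ref{sec:prelim} recalls the LP and proves two facts about Bernoulli sums. Section~\ref{sec:main} describes the algorithm and proves Result~\ref{res:main}.

\section{Notation and Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a simple graph with weights $w_e\ge0$, and let $\delta(v)$ be the set of edges at $v$. With $z_e:=p_ey_e$, the relaxation of Bansal et al.~\cite{bansal} is
\begin{equation}\label{lp}
\max\ \sum_{e\in E}w_ez_e
\quad\text{subject to}\quad
\sum_{e\in\delta(v)}z_e\le1,\quad
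\sum_{e\in\delta(v)}y_e\le t_v\quad(v\in V),\qquad y\in[0,1]^E.
\end{equation}
If an algorithm probes $e$ with probability $y_e$, then it matches $e$ with probability $p_ey_e$. So the probing probabilities of any algorithm are feasible for~\eqref{lp}, and their objective value is the algorithm's expected weight. It therefore suffices to take an optimal $y$ and probe each $e$ with probability at least $\beta^*y_e$.

A \emph{Bernoulli sum} is a finite sum of independent $\{0,1\}$-valued random variables. The first fact is classical~\cite{hoeffding,as} and is also used in~\cite{baveja,bgmms}. We include a proof, following Hoeffding's extremal method.

\begin{lemma}\label{lem:poisson}
If $N$ is a Bernoulli sum, $k$ is an integer and $\bE N\le\lambda\le k$, then $\Pr[N\le k]\ge\Pr[\Pois(\lambda)\le k]$.
\end{lemma}

\begin{proof}
Let $\mu=\bE N$, and pad $N$ with zeros so that it has $n$ terms. Among all parameter vectors $(\theta_1,\dots,\theta_n)\in[0,1]^n$ with sum $\mu$ that minimize $\Pr[N\le k]$, choose one minimizing $\sum_i\theta_i^2$. Suppose $\theta_i\ne\theta_j$, and let $M$ be the sum of the other $n-2$ terms. Then
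\[
\Pr[N\le k]=\Pr[M\le k]-(\theta_i+\theta_j)\Pr[M=k]+\theta_i\theta_jD,
\qquad D:=\Pr[M=k]-\Pr[M=k-1].
\]
We must have $D>0$, since otherwise averaging $\theta_i$ and $\theta_j$ would contradict our choice. Hence one of them lies in $\{0,1\}$, since otherwise moving them apart would lower the probability. So all parameters in $(0,1)$ share one value $\theta$. If there are none, put $\theta=1/2$.

If the parameters are not all equal, let $\theta_i$ be the largest and $\theta_j$ the smallest. Then $\theta_i\ge\theta$, and $M$ is distributed as $s+\Bin(m,\theta)$ for integers $s,m\ge0$. Thus $\ell:=k-s\ge\mu-s\ge(m+1)\theta>0$. The binomial probabilities satisfy
\[
\ell(1-\theta)\Pr[M=k]=(m+1-\ell)\theta\,\Pr[M=k-1],
\]
and $(m+1-\ell)\theta\le\ell(1-\theta)$. This gives $D\le0$, a contradiction. The minimizer is therefore $\Bin(n,\mu/n)$. Letting $n\to\infty$ gives $\Pr[N\le k]\ge\Pr[\Pois(\mu)\le k]\ge\Pr[\Pois(\lambda)\le k]$.
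\end{proof}

\begin{lemma}\label{lem:slack}
If $M$ is a Bernoulli sum and $k$ is an integer, then $\Pr[M<k]\ge(k-\bE M)\Pr[M=k]$.
\end{lemma}

\begin{proof}
We induct on the number of terms, for all $k$ at once. The case $M=0$ is trivial. Let $M'$ be $M$ plus an independent term of mean $\theta$, and put $d=k-\bE M$. We may assume $d\ge\theta$. Let $q=\max\{\Pr[M=k-1],\Pr[M=k]\}$. The hypothesis at $k$ gives $\Pr[M<k]\ge d\Pr[M=k]$. The hypothesis at $k-1$, with $\Pr[M=k-1]$ added to both sides, gives $\Pr[M<k]\ge d\Pr[M=k-1]$. So $\Pr[M<k]\ge dq$, and
\[
\Pr[M'<k]=\Pr[M<k]-\theta\Pr[M=k-1]\ge(d-\theta)q\ge(d-\theta)\Pr[M'=k].\qedhere
\]
\end{proof}

\section{Algorithm and Analysis for Result~\ref{res:main}}\label{sec:main}

\subsection{Description of Algorithm and Attenuation Function}

Fix a feasible solution $y$ to~\eqref{lp}. Each vertex $r$ assigns a \emph{share} $\sigma_{f,r}$ to every $f\in\delta(r)$. It starts from $\sigma_{f,r}=z_f$. It then raises the shares continuously towards $y_f$, one edge after another, and stops as soon as $\sum_{f\in\delta(r)}(y_f-\sigma_{f,r})\le t_r-1$. We get
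\begin{equation}\label{eq:shares}
z_f\le\sigma_{f,r}\le y_f,\qquad
\sum_{f\in\delta(r)}\sigma_{f,r}\le1,\qquad
\sum_{f\in\delta(r)}(y_f-\sigma_{f,r})\le t_r-1.
\end{equation}
For the middle inequality, either nothing was raised and the sum is $\sum_f z_f\le1$, or the process stopped at equality and the sum is $\sum_fy_f-(t_r-1)\le1$. Also, \emph{at most one $f\in\delta(r)$ has $\sigma_{f,r}\notin\{z_f,y_f\}$}.

The attenuation factor of an edge $e=\{u,v\}$ at time $x\in[0,1]$ is
\begin{equation}\label{eq:atten}
a_e(x):=\euler^{-x(\sigma_{e,u}+\sigma_{e,v})}.
\end{equation}
An edge is \emph{free} if both of its endpoints are unmatched and have patience left.

\begin{algorithm}[ht]
\caption{Random-order probing with attenuation by both endpoints}\label{alg}
\begin{algorithmic}
\State Draw independent uniform arrival times $\pi(e)\in[0,1]$ for $e\in E$
\For{each edge $e$ in increasing order of $\pi(e)$}
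\State Draw a fresh bit $B_e$ that equals $1$ with probability $y_e\,a_e(\pi(e))$
\State \textbf{if} $B_e=1$ and $e$ is free \textbf{then} probe $e$
\EndFor
\end{algorithmic}
\end{algorithm}

If the random order is imposed from outside, we draw $|E|$ uniform times in advance and give the $i$th smallest to the $i$th edge. So Algorithm~\ref{alg} is random-order.

\subsection{Analysis of the Attenuation Algorithm}

\begin{theorem}[corresponds to Result~\ref{res:main}]\label{thm:main}
For arbitrary patiences and any feasible solution $y$ to~\eqref{lp}, every edge $e$ satisfies
\[
\int_0^1a_e(x)\Pr[e\text{ is free on arrival}\mid\pi(e)=x]\,dx\ \ge\ \beta^*.
\]
Consequently, Algorithm~\ref{alg} probes $e$ with probability at least $\beta^*y_e$.
\end{theorem}

Fix $e=\{u,v\}$ and condition on $\pi(e)=x$. Call an edge $f\ne e$ \emph{early} if $\pi(f)<x$ and $B_f=1$. Call an endpoint $r\in\{u,v\}$ \emph{safe} if $E(r):=\delta(r)\setminus\{e\}$ contains at most $t_r-1$ early edges, none of them active. Every edge probed before $e$ is early, so $e$ is free whenever both endpoints are safe. Since $E(u)$ and $E(v)$ are disjoint, these two events are independent.

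For integers $k\ge0$, define
\[
F_k(x):=\Pr[\Pois(kx)\le k],\qquad\text{and let }F_\infty(x):=1.
\]
Each $F_k$ is nonincreasing, $F_0=1$, and $F_1(x)=(1+x)\euler^{-x}$. The theorem follows from two lemmas.

\begin{lemma}\label{lem:endpoint}
For $r\in\{u,v\}$ and $x\in[0,1]$, we have $\Pr[r\text{ is safe}\mid\pi(e)=x]\ge\euler^{-x(1-\sigma_{e,r})}F_{t_r-1}(x)$.
\end{lemma}

\begin{lemma}\label{lem:two}
If $H:[0,1]\to[0,\infty)$ is nonincreasing and $k\in\{0,1,\dots,\infty\}$, then
\[
\int_0^1\euler^{-2x}H(x)F_k(x)\,dx\ge\int_0^1\euler^{-2x}H(x)F_1(x)\,dx.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Multiply the bounds of Lemma~\ref{lem:endpoint} for $u$ and $v$ by~\eqref{eq:atten}. The shares of $e$ cancel, leaving
\begin{equation}\label{eq:pointwise}
a_e(x)\Pr[e\text{ is free on arrival}\mid\pi(e)=x]\ge\euler^{-2x}F_{t_u-1}(x)F_{t_v-1}(x).
\end{equation}
Apply Lemma~\ref{lem:two} first with $H=F_{t_v-1}$ and then with $H=F_1$. It shows that the right-hand side integrates to at least $\int_0^1\euler^{-2x}F_1(x)^2\,dx=\beta^*$. The last claim holds because, given $\pi(e)$, the bit $B_e$ is independent of whether $e$ is free.
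\end{proof}

\subsubsection{One endpoint}

\begin{proof}[Proof of Lemma~\ref{lem:endpoint}]
Write $k=t_r-1$. For $f\in E(r)$, put
\[
\sigma_f=\sigma_{f,r},\qquad b_f=y_f-\sigma_f,\qquad c_f=\int_0^xa_f(s)\,ds.
\]
Independently of the other edges, $f$ is early with probability $y_fc_f$, and is both early and active with probability $z_fc_f$. We have $a_f(s)\le\euler^{-s\sigma_f}$. Both shares of $f$ are at least $z_f$, so also $a_f(s)\le\euler^{-2sz_f}\le(1+sz_f)^{-2}$. Integrating these two bounds gives $\sigma_fc_f\le1-\euler^{-x\sigma_f}$ and $c_f\le x/(1+xz_f)$, that is,
\begin{equation}\label{eq:twofacts}
1-\sigma_fc_f\ge\euler^{-x\sigma_f}
\qquad\text{and}\qquad
c_f\le x(1-z_fc_f).
\end{equation}
Let $h$ be the edge of $E(r)$ with $\sigma_h\notin\{z_h,y_h\}$. If there is none, let $h$ be a dummy edge with $y_h=z_h=\sigma_h=b_h=c_h=0$. Put $R=E(r)\setminus\{h\}$.

\emph{The edges of $R$.} Call $f\in R$ \emph{fatal} if it is early and, in addition, it is active or has $\sigma_f=y_f$. Since $\sigma_f\in\{z_f,y_f\}$, this has probability $\sigma_fc_f$. Let $\Omega$ be the event that no edge of $R$ is fatal. By~\eqref{eq:twofacts},
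\begin{equation}\label{eq:omega}
\Pr[\Omega]\ge\prod_{f\in R}\euler^{-x\sigma_f}.
\end{equation}
If $t_r=\infty$, then no share was raised, so $R=E(r)$ and $\Omega$ implies that $r$ is safe. The lemma then follows from~\eqref{eq:shares}. Assume now that $k$ is finite.

Given $\Omega$, the edges are still independent, and no early edge of $R$ is active. An edge $f\in R$ is early with conditional probability $b_fc_f/(1-\sigma_fc_f)$, which is at most $xb_f$. Indeed, either $b_f=0$, or $\sigma_f=z_f$ and~\eqref{eq:twofacts} applies. So, given $\Omega$, the number of early edges in $R$ is a Bernoulli sum $M$, and~\eqref{eq:shares} gives
\[
\bE M+xb_h\le kx\le k.
\]
Put $P=\Pr[M=k]$ and $Q=\Pr[M<k]$. By Lemma~\ref{lem:slack}, $Q\ge xb_hP$.

\emph{The edge $h$.} If $M=k$, then $r$ is safe exactly when $h$ is not early. If $M<k$, then $r$ is safe exactly when $h$ is not both early and active. Hence
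\begin{align*}
\Pr[r\text{ is safe}\mid\Omega]
&=(1-y_hc_h)P+(1-z_hc_h)Q\\
&=\bigl(1-y_hc_h+xb_h(1-z_hc_h)\bigr)P+(1-z_hc_h)(Q-xb_hP)\\
&\ge(1-\sigma_hc_h)\,(P+Q-xb_hP).
\end{align*}
The last step uses $x(1-z_hc_h)\ge c_h$ in the first term, and $z_h\le\sigma_h$ with $Q-xb_hP\ge0$ in the second.

Now $P+Q-xb_hP=\Pr[M+B\le k]$, where $B$ is an independent bit of mean $xb_h$. Since $\bE[M+B]\le kx$, Lemma~\ref{lem:poisson} shows that this probability is at least $F_k(x)$. Together with~\eqref{eq:twofacts}, \eqref{eq:omega} and~\eqref{eq:shares}, this yields
\[
\Pr[r\text{ is safe}]\ge F_k(x)\prod_{f\in E(r)}\euler^{-x\sigma_f}\ge\euler^{-x(1-\sigma_{e,r})}F_k(x).\qedhere
\]
\end{proof}

\subsubsection{Patience 2 is the worst case}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Since $F_0=F_\infty=1\ge F_1$, we may assume $1\le k<\infty$. Let $\varphi(x)=x\euler^{-x}$, which increases on $[0,1]$. We have
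\[
F_k'=-\frac{k^{k+1}}{k!}\,\varphi^k,\qquad
\varphi'(x)=(1-x)\euler^{-x},\qquad
-\varphi''(x)=(2-x)\euler^{-x}.
\]
Integration by parts gives
\[
\int_0^1(2-x)\euler^{-x}F_k(x)\,dx=1+\int_0^1\varphi'F_k'\,dx=1-d_k,
\qquad d_k:=\frac{(k/\euler)^{k+1}}{(k+1)!}.
\]
The sequence $d_k$ is nonincreasing. Indeed, $d_2/d_1=8/(3\euler)<1$. For $k\ge2$, the trapezoid bound $\ln(1+\frac1k)\le\frac12(\frac1k+\frac1{k+1})$ gives
\[
\frac{d_{k+1}}{d_k}=\frac1\euler\Bigl(1+\frac1k\Bigr)^{k+1}\Bigl(1-\frac1{k+2}\Bigr)\le\exp\Bigl(\frac1{2k}-\frac1{k+2}\Bigr)\le1.
\]

Let $\Delta=F_k-F_1$. Then $\Delta(0)=0$, and $\Delta'=\varphi\cdot\bigl(1-\frac{k^{k+1}}{k!}\varphi^{k-1}\bigr)$ can change sign only from positive to negative. So there is an $x_0\in[0,1]$ with $\Delta\ge0$ on $[0,x_0]$ and $\Delta\le0$ on $(x_0,1]$. The function $\rho(x)=H(x)\euler^{-x}/(2-x)$ is nonnegative and nonincreasing, because $\euler^{-x}/(2-x)$ has logarithmic derivative $-1+1/(2-x)\le0$ on $[0,1]$. Therefore $\rho\Delta\ge\rho(x_0)\Delta$ throughout $[0,1]$, and
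\[
\int_0^1\euler^{-2x}H\Delta\,dx=\int_0^1(2-x)\euler^{-x}\rho\Delta\,dx\ge\rho(x_0)(d_1-d_k)\ge0.\qedhere
\]
\end{proof}

\begin{remark}
The proof never splits an edge into an always-active and a never-active copy, as is done in \cite[Lemma~2]{bgmms}. That operation can increase the probability of being safe, so it does not always lead to a worse instance. For example, take the attenuation $1-z/2$ of~\cite{bgmms}. Let $y_e=0$ and $t_u=2$, and let the only other edges be two edges at $u$ with $y=1$ and $p=1/2$. Then $u$ is safe with probability $\int_0^1(1-3x/4)\,dx=0.625$. After splitting, the probability is $\int_0^1(1-3x/8)^2(1-x^2/4)\,dx>0.628$. The example concerns only that step and does not contradict their theorem.
\end{remark}

\subsection{Unit and Infinite Patience}

When $t_u,t_v\in\{1,\infty\}$, the right-hand side of~\eqref{eq:pointwise} is $\euler^{-2x}$. Integrating recovers the $0.432$ guarantee of~\cite{bgmms} for infinite patience and extends it to patience $1$.

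\begin{corollary}
If every patience is $1$ or $\infty$, then Algorithm~\ref{alg} probes each edge $e$ with probability at least $\frac12(1-\euler^{-2})\,y_e\approx0.432\,y_e$.
\end{corollary}

\end{document}
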